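\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle a\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{frontmatter}

\title{Global solutions of the scale invariant damped wave equation at the Strauss exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in the energy subcritical range and for $n\geq2$, when the equation $u_{tt}-\Delta u+\frac{\mu}{1+t}u_t=|u|^p$ has a nontrivial global solution with compactly supported data. The threshold is the shifted Strauss exponent $p_S(n+\mu)$ for every $\mu\geq0$, even when it lies below the Fujita exponent. At the threshold the answer depends on the damping. Every nontrivial solution blows up if $\mu\leq\frac12(n+2+\sqrt{n^2+8n})$, and global solutions exist for all larger $\mu$. If $\mu>(n+1)(1+2\sqrt{n/(n+2)})$, they arise from an open set of radial data.
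\end{abstract}

\end{frontmatter}

\section{Introduction and Main result}

We study the Cauchy problem
\begin{equation}\label{main}
\left\{
\begin{array}{ll}
u_{tt}-\Delta u+\frac{\mu}{1+t}u_t=|u|^p, &(t,x)\in[0,\infty)\times\R^n,\\
u(0,x)=f(x),\ u_t(0,x)=g(x), &x\in\R^n,
\end{array}
\right.
\end{equation}
where $n\geq2$, $\mu\geq0$, $p>1$, and $(f,g)\in H^1\times L^2$ has compact support. Neither the size nor the sign of the data is restricted. Two exponents compete in this problem. One is the Fujita exponent $p_F(n)=1+\frac2n$. The other is $p_S(n+\mu)$, where the Strauss exponent $p_S(N)$ is the positive root of
$$\gamma(p,N):=2+(N+1)p-(N-1)p^2=0.$$
They coincide at $\mu=\mu_*:=\frac{n^2+n+2}{n+2}$, and $p_S(n+\mu)<p_F(n)$ for $\mu>\mu_*$.

Wakasugi \cite{Wak} proved blowup for $p\leq p_F(n)$ and $\mu>1$. The shift of the Strauss exponent was found by D'Abbicco, Lucente and Reissig \cite{DLR} for $\mu=2$, and Lai, Takamura and Wakasa \cite{LTW} obtained wave-like blowup for a range of $\mu$. Ikeda and Sobajima \cite{IS} reached $p=p_S(n+\mu)$ for $\mu<\mu_*$; see also \cite{TL2}. Tu and Lin \cite{TL} proved blowup for all $p<p_S(n+\mu)$ and all $\mu>0$. Each of these results has a sign condition on the data. Small solutions are conjectured to be global for $p>\max\{p_F(n),p_S(n+\mu)\}$. We refer to \cite{LST} for this conjecture and to \cite{Dab,HLY,LY} for results on it.

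Tu and Lin read their theorem as evidence that the equation remains wave-like under large damping. For $\mu>\mu_*$, however, their range of $p$ lies inside the Fujita range, and the problem is usually regarded as heat-like. Positive data cannot show what $p_S(n+\mu)$ means in that regime. A sharper question is suggested by John \cite{John}, who proved for $n=3$, $\mu=0$ and $p<p_S(3)$ that \emph{every} global solution with compactly supported data is zero. Nothing of this kind holds for the heat equation $u_t-\Delta u=|u|^p$, where nonpositive data give global solutions for all $p>1$. In this paper we find all energy subcritical $(n,\mu,p)$ for which John's conclusion holds for \eqref{main}.

\begin{defn}
A global energy solution of \eqref{main} is a function
$$u\in C([0,\infty),H^1(\R^n))\cap C^1([0,\infty),L^2(\R^n))\cap L^p_{loc}([0,\infty)\times\R^n)$$
which satisfies the equation in the sense of distributions, takes the data $(f,g)$, and is supported in $\{|x|\leq t+R\}$ for some $R>0$.
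\end{defn}

Let $B_\theta=\{|x|<\theta\}$, and put
$$\beta=\frac2{p-1},\qquad \mu_1=\frac{n+2+\sqrt{n^2+8n}}2,\qquad \mu_2=(n+1)\Big(1+2\sqrt{\frac n{n+2}}\Big).$$
Then $\mu_*<\mu_1<\mu_2$.

\begin{thm}\label{T1}
Let $n\geq2$, $\mu\geq0$, $p>1$ and $(n-2)p<n+2$. Problem \eqref{main} has a nontrivial global energy solution for some data if and only if
$$p>p_S(n+\mu),\qquad\mbox{or}\qquad p=p_S(n+\mu)\ \mbox{ and }\ \mu>\mu_1.$$
More precisely, the following hold.

{\rm(i)} If $p<p_S(n+\mu)$, or if $p=p_S(n+\mu)$ and $\mu\leq\mu_1$, then every global energy solution vanishes identically.

{\rm(ii)} If $p=p_S(n+\mu)$ and $\mu>\mu_1$, there is a global energy solution with radial $C_0^\infty$ data such that, as $t\to\infty$,
$$(1+t)^\beta u(t,(1+t)\,\cdot\,)\to-c_*\ \mbox{ in }L^1(B_1),\qquad c_*:=[\beta(\mu-1-\beta)]^{\frac1{p-1}}>0.$$

{\rm(iii)} If $p>p_S(n+\mu)$, there is a finite dimensional space $\mathcal E\subset C_0^\infty(B_1)^2$ with the following property. For every radial $(f_1,g_1)\in C_0^\infty(B_1)^2$ and all small $\varepsilon>0$, there is $e_\varepsilon\in\mathcal E$ of size $O(\varepsilon)$ such that the data $\varepsilon(f_1,g_1)+e_\varepsilon$ give a global energy solution.
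\end{thm}

For stronger damping, global existence at the Strauss exponent persists under radial perturbations.

\begin{thm}\label{T2}
Let $n\geq2$, $\mu>\mu_2$ and $p=p_S(n+\mu)$. Among the radial pairs in $C_0^\infty(B_1)^2$ there is a nonempty set, open in the $C^2$ topology, all of whose elements give nontrivial global energy solutions.
\end{thm}

In the works cited above the Strauss exponent always belongs to the blowup range. The transition at $\mu_1$ appears to be new. It takes place at $\mu=2+\sqrt5$ for $n=2$ and at $\mu=\frac12(5+\sqrt{33})$ for $n=3$.

\begin{rem}
The reason for the transition is as follows. Rename $1+t$ as $t$. If $\mu>\beta+1$, the equation has the negative solution $u_*=-c_*t^{-\beta}$. Its restriction to the cone $|x|<t$ solves the equation with the additional source $\frac{2c_*}p\,t^{-\beta-1}\delta(t-|x|)$ when $p=p_S(n+\mu)$. An outgoing wave $t^{-(n+\mu-1)/2}F(t-|x|)$ feeds the nonlinearity with a source that concentrates on the cone and decays at exactly this rate. The two sources balance when
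$$\int_0^\infty|F(a)|^p\,da=\frac{2c_*}{p}.$$
The radiation field of the solution in {\rm(ii)} satisfies this identity. At the Strauss exponent, $\mu>\beta+1$ is the same as $\mu>\mu_1$.
\end{rem}

We do not prove the small data conjecture or any lifespan estimate. The data in Theorem \ref{T1}(ii) and Theorem \ref{T2} are not small, and we make no claim about nonradial perturbations.

Several ideas in the proofs come from earlier work. Lemma \ref{upper} is the test function method of Mitidieri and Pohozaev \cite{MP}. Lemma \ref{lower} is the lower bound of \cite[Lemma 2.1]{TL}, averaged in time and freed of the sign condition. For large $\mu$ its proof is a unique continuation from infinity, in the spirit of Alexakis and Shao \cite{AS}, based on the Carleman inequality of Kenig, Ruiz and Sogge \cite{KRS}. Hypergeometric test functions for the critical exponent are due to Zhou and Han \cite{ZH}, and in the damped case to \cite{IS}. The existence proofs use a multiplier of Morawetz type \cite{Mor} and the Lyapunov--Perron method.

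\section{Preliminaries}

From now on $1+t$ is renamed $t$. The data are given at $t=1$, and the equation reads $Lu=|u|^p$ with $L=\Box+\frac\mu t\partial_t$ and $\Box=\partial_t^2-\Delta$. We write
$$r=|x|,\qquad p'=\frac p{p-1},\qquad d=\frac{n+\mu-1}2,\qquad p_S=p_S(n+\mu).$$
Note that $p\beta=\beta+2=2p'$ and $\gamma(p,n+\mu)=2(p-1)(\beta+1-dp)$. Hence $p<p_S$ means $dp<\beta+1$. At $p=p_S$ we have
\begin{equation}\label{crit}
dp=\beta+1,\qquad \beta=d+\frac1p,\qquad d(p-1)=1+\frac1p.
\end{equation}
Since $p_S$ is strictly decreasing in $\mu$, it follows that at $p=p_S$
\begin{equation}\label{thr}
\begin{aligned}
\mu>\beta+1&\iff np(p-1)<2\iff\mu>\mu_1,\\
\mu>(n+1)(1+2/p)&\iff np^2<n+2\iff\mu>\mu_2.
\end{aligned}
\end{equation}
We fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,\frac32]$ and $\chi=0$ on $[2,\infty)$, and set $\chi_T=\chi(t/T)$.

Let $u$ be a global energy solution. The operator $L$ is symmetric for the measure $t^\mu dxdt$. Therefore
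\begin{equation}\label{weak}
\iint|u|^p\psi\,t^\mu dxdt=\iint u\,(L\psi)\,t^\mu dxdt
\end{equation}
for every $C^2$ function $\psi$ which vanishes for large $t$ and near $\{t=1,\ r\leq1+R\}$. Define
$$M(T)=\int_T^{2T}\!\!\int_{\R^n}|u|^pdxdt.$$

\begin{lem}\label{upper}
For $T\geq4$,
$$M(T)\leq CT^{-2}\int_{T/2}^{4T}\!\!\int_{\R^n}|u|\,dxdt\qquad\mbox{and}\qquad M(T)\leq CT^{n-1-\beta}.$$
\end{lem}

\begin{proof}
Take $\psi=\zeta(t/T)^{2p'}$ in \eqref{weak}, where $0\leq\zeta\in C_0^\infty(\frac12,4)$ equals $1$ on $[1,2]$. Then $|L\psi|\leq CT^{-2}\psi^{1/p}$, which gives the first bound. H\"older's inequality on the support of $u$ gives $\iint|u|^p\psi\leq CT^{n+1-2p'}$, which is the second.
\end{proof}

The next lemma says that a nontrivial global solution must radiate. Let
$$\Sigma_K=\{t\geq1,\ -R\leq t-r\leq K\},\qquad I_K(T)=\iint_{\Sigma_K\cap\{T<t<2T\}}|u|\,dxdt.$$

\begin{lem}\label{lower}
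Let $p\leq p_S$ and $u\not\equiv0$. There are $K,c>0$ such that $I_K(T)\geq cT^{n-d}$ for all large $T$. Consequently, by H\"older's inequality,
\begin{equation}\label{Mlow}
M(T)\geq cT^{n-dp}\qquad\mbox{for all large }T.
\end{equation}
\end{lem}

We recall two inequalities before the proof. Let $q_0=\frac{2(n+1)}{n-1}$, so that $\frac1{q_0'}-\frac1{q_0}=\frac2{n+1}$, and let $\mathcal H=\dot H^{1/2}\times\dot H^{-1/2}$. The Strichartz inequality \cite{Str,LS} states that, on any time interval $I\ni t_0$,
\begin{equation}\label{Str}
\|w\|_{L^{q_0}(I\times\R^n)}+\sup_I\|(w,w_t)\|_{\mathcal H}\leq C\|(w,w_t)(t_0)\|_{\mathcal H}+C\|\Box w\|_{L^{q_0'}(I\times\R^n)}.
\end{equation}
By \cite[Theorem 2.1]{KRS}, there is a constant $C=C(n)$ such that
\begin{equation}\label{KRS}
\|e^{\ell}w\|_{L^{q_0}(\R^{1+n})}\leq C\|e^{\ell}\,\Box w\|_{L^{q_0'}(\R^{1+n})}
\end{equation}
for all $w\in C_0^\infty(\R^{1+n})$ and all real linear functions $\ell$.

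\begin{proof}[Proof of Lemma \ref{lower}]
The function $v=t^{\mu/2}u$ solves
$$\Box v=Vv,\qquad V=|u|^{p-1}{\rm sgn}\,u-\frac{\mu(2-\mu)}{4t^2}\mathbf 1_{\{r\leq t+R\}}.$$
By \eqref{crit}, $p\leq p_S<1+\frac2d\leq\frac{n+3}{n-1}$. Sobolev's inequality thus gives $v\in L^{q_0}$ and $V\in L^{(n+1)/2}$ on bounded time intervals. Applying \eqref{Str} on short intervals, in both time directions, we see that $u\equiv0$ as soon as $u$ vanishes on some open time interval. It is therefore enough to derive such vanishing from the assumption
\begin{equation}\label{norad}
\liminf_{T\to\infty}T^{d-n}I_K(T)=0\qquad\mbox{for every }K.
\end{equation}

\emph{Case 1: $\mu<n-1$.} Let $K=R+4$. Take an even smooth $\theta\geq0$ which is positive exactly on $\{K-1<|\xi|<K\}$, and set
$$\Psi(t,x)=\int_0^1\!\!\int_0^\pi\theta\big(\sqrt{t^2+s^2r^2-2tsr\cos\vartheta}\,\big)\,s^\mu(1-s^2)^{\frac{n-3-\mu}2}\sin^{\mu-1}\vartheta\,d\vartheta ds.$$
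For $\mu=0$, the measure $\sin^{\mu-1}\vartheta\,d\vartheta$ is replaced by unit masses at $0$ and $\pi$. The function $\Psi$ is smooth in $(t,r)$ and even in $r$.

We claim that $L\Psi=0$. Let $j_\mu$ be the even solution of $j''+\frac\mu\xi j'+j=0$ with $j(0)=1$. If $\theta(\xi)$ is replaced by $j_\mu(k\xi)$, the formulas of Gegenbauer and Sonine \cite[\S\S11.41, 12.11]{Wat} show that the integral is a constant multiple of $j_\mu(kt)j_{n-1}(kr)$. This function is annihilated by $L$. Expanding in $k$ proves the claim for polynomials in $\xi^2$, and $C^2$ approximation proves it for $\theta$.

The argument of $\theta$ lies between $t-r$ and $t+r$. So $\Psi$ vanishes for $t+r\leq R+3$ and for $t-r\geq K$. Considering small $s$, we see that $\Psi>0$ for $K-1<t<K$. On $\Sigma_K$ with $t$ large, the integrand is supported in $\{1-s\leq C/t,\ \vartheta\leq C/t\}$. Hence
$$|\Psi|+|\Psi_t|\leq Ct^{-\mu}\,t^{-(n-1-\mu)/2}=Ct^{-d}\qquad\mbox{on }\Sigma_K.$$
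Now \eqref{weak} with $\psi=\chi_T\Psi$ gives
$$\iint|u|^p\chi_T\Psi\,t^\mu dxdt\leq CT^{\mu-1-d}I_K(T)=CT^{d-n}I_K(T).$$
By \eqref{norad}, $u=0$ for $K-1<t<K$.

\emph{Case 2: $\mu\geq n-1$.} Here $p<1+\frac2d\leq\frac{n+1}{n-1}$, so we may fix $s$ with $\frac{n+1}2<s<p'$. Let $e\in\R^n$ be a unit vector. We shall show that
\begin{equation}\label{half}
u=0\quad\mbox{on}\quad\{x\cdot e+t/2>R+4\}.
\end{equation}
Used for $e$ and $-e$, this gives $u=0$ for $t>2R+8$.

\emph{Step 1: inversion.} Choose $(t_0,x_0)$ on the plane $x\cdot e+t/2=R+4$, with $x_0$ parallel to $e$ and $t_0$ so negative that $|x-x_0|\leq t-t_0-1$ whenever $t\geq1$ and $r\leq t+R$. Put
$$\Omega=(t-t_0)^2-|x-x_0|^2,\qquad Z=(Z_0,Z')=\Omega^{-1}(t-t_0,x-x_0).$$
This map sends $\{t\geq1,\ r\leq t+R\}$ into $\{|Z'|<Z_0\leq1\}$, and $dZ=\Omega^{-n-1}dxdt$. For each $\epsilon>0$, the part of this region on which $Z_0>\epsilon$ lies in some $\Sigma_K$. On each $\Sigma_K$, $\Omega$ is comparable to $t$. The transformation $\tilde w(Z)=\Omega^{(n-1)/2}w(t,x)$ preserves the $L^{q_0}$ norm, and $\Box\tilde w=\Omega^{(n+3)/2}\Box w$.

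Let $w=(1-\chi(t))v$ and $\tilde V=\Omega^2V$, and extend $\tilde w$ and $\tilde V$ by zero to all of $\R^{1+n}$. We have $\Box w=Vw+G$, where $G\in L^2$ is supported in $\{t\leq2,\ r\leq t+R\}$. The linear function
$$\ell(Z)=Z'\cdot e+Z_0/2=\Omega^{-1}(x\cdot e+t/2-R-4)$$
is negative on the image of this set.

By Lemma \ref{upper}, the integral of $|\tilde V|^{p'}$ over the image of $\Sigma_K\cap\{T<t<2T\}$ is bounded uniformly in $T$. This image has measure $O(1/T)$. Summing over dyadic $T$ with H\"older's inequality, we find that $\tilde V\in L^s$ on the image of $\Sigma_K$. In particular $V\in L^{(n+1)/2}(\Sigma_K)$, because this norm is invariant under the transformation.

On $\Sigma_K\cap\{t>T\}$, the function $v$ agrees with the solution of $\Box v'=\mathbf 1_{\Sigma_K}Vv$ that has the same data at time $T$. For large $T$ the potential is small in $L^{(n+1)/2}$, and \eqref{Str} gives $v\in L^{q_0}(\Sigma_K)$. Thus
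$$\tilde V\in L^s(\{Z_0>\epsilon\}),\qquad \tilde w\in L^{q_0}(\{Z_0>\epsilon\})\qquad\mbox{for every }\epsilon>0.$$

\emph{Step 2: the equation holds across $|Z'|=Z_0$.} Let $\tilde\psi\in C_0^\infty(\{Z_0>0\})$ and $\psi=\Omega^{-(n-1)/2}\tilde\psi(Z)$. On the support of $w$, the function $\psi$ vanishes outside some $\Sigma_K$ and satisfies $|\psi|+|\psi_t|\leq Ct^{-(n-1)/2}$. Test the equation for $w$ with $\chi_T\psi$. The terms containing derivatives of $\chi_T$ are $O(T^{d-n}I_K(T))$, and by \eqref{norad} they tend to zero along a sequence. Therefore
$$\Box\tilde w=\tilde V\tilde w+\Omega^{(n+3)/2}G\qquad\mbox{in }\mathcal D'(\{Z_0>0\}).$$
Since $\tilde w=0$ for $Z_0>1$, \eqref{Str} shows that $(\tilde w,\partial_{Z_0}\tilde w)$ is bounded in $\mathcal H$ for $Z_0>\epsilon$. It follows that a space-time translation of length $\eta$ changes $\tilde w$ by $O(\eta^{1/2})$ in $L^2(\{Z_0>2\epsilon\})$.

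\emph{Step 3: unique continuation.} Let $\ell_*$ be the maximum of $\ell$ on ${\rm supp}\,\tilde w$, and suppose that $\ell_*>0$. For small $h>0$, multiply $\tilde w$ by a smooth function of $\ell$ which vanishes for $\ell\leq\ell_*-3h$ and equals $1$ for $\ell\geq\ell_*-2h$. The product $\omega$ has compact support in $\{Z_0>0\}$, and
$$\Box\omega=V_1\omega+{\rm div}\,G_1+G_0.$$
Here $V_1$ is the restriction of $\tilde V$ to ${\rm supp}\,\omega$, and $G_0,G_1\in L^{q_0'}$ are supported in $\{\ell\leq\ell_*-2h\}$. We fix $h$ so that $\|V_1\|_{L^{(n+1)/2}}$ is small compared with the constant in \eqref{KRS}.

For large $\lambda$, let $E=e^{\lambda(\ell-\ell_*)}$ and let $\omega_\eta$ be the mollification of $\omega$ at scale $\eta=e^{-\lambda h}$. The weight $E$ is essentially constant at this scale, and $E\leq1$ on ${\rm supp}\,\omega$. So \eqref{KRS} gives
\begin{align*}
\|E\omega_\eta\|_{L^{q_0}}&\leq C\|EV_1\omega\|_{L^{q_0'}}+C\eta^{-1}e^{-2\lambda h}\\
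&\leq\tfrac12\|E\omega_\eta\|_{L^{q_0}}+C\|V_1\|_{L^s}\|\omega-\omega_\eta\|_{L^{q_1}}+Ce^{-\lambda h},
\end{align*}
where $\frac1{q_1}=\frac1{q_0'}-\frac1s>\frac1{q_0}$. By Step 2 and interpolation, $\|\omega-\omega_\eta\|_{L^{q_1}}\leq C\eta^\vartheta$ for some $\vartheta\in(0,1)$. Hence $\|E\omega_\eta\|_{L^{q_0}}\leq Ce^{-\vartheta\lambda h}$. Letting $\lambda\to\infty$, we get $\omega=0$ on $\{\ell>\ell_*-\vartheta h/2\}$, contrary to the choice of $\ell_*$. This proves \eqref{half}.
\end{proof}

We turn to the linear estimate needed for existence. All functions are now radial and supported in $\Gamma=\{t\geq1,\ r\leq t\}$. We write
$$\rho=r/t,\qquad a=t-r,\qquad\la=1+a,\qquad\Gamma_e=\Gamma\cap\{\rho\geq1/2\}.$$
If $n\geq3$, fix $\nu\in(0,1)$ with $(n-2)(p-1)\leq4-2\nu$, and let $\varpi(\rho)=\rho^{\nu-3}$. If $n=2$, let $\nu=1$ and $\varpi=1$. For $q\in(0,1)$ we associate with a function $z$
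$$\phi=t^{\mu/2}r^{(n-1)/2}z,\qquad W(t,y)=t^{d+q}z(t,ty),$$
and define the Banach space $X_q$ by the norm
\begin{align*}
\|z\|_{X_q}={}&\sup_{\Gamma_e}\big(\la^q|\phi|+t^{1+q}|\phi_t+\phi_r|\big)+\sup_{t\geq1}\|W(t)\|_{H^1(B_{1/2})}\\
&+\sup_{T\geq1}\Big(\frac1T\int_1^T\!\!\int_{B_{1/2}}\varpi(|y|)W^2dydt\Big)^{1/2}.
\end{align*}
Suprema are essential suprema. The space $Y_q$ consists of the functions $h$ that are locally bounded on $\Gamma_e$ and have finite norm
\begin{align*}
\|h\|_{Y_q}={}&\sup_{T\geq1}T^{d+1+q}\int_0^Th^*(T,a)\,da\\
&+\sup_{T\geq1}\Big(\frac1T\int_1^T\!\!\int_{B_{1/2}}|y|^{1-\nu}|t^{d+q+2}h(t,ty)|^2dydt\Big)^{1/2},
\end{align*}
where $h^*(T,a)=\sup\{|h(t,r)|:(t,r)\in\Gamma_e,\ T\leq t\leq2T,\ t-r\geq a\}$. Both norms increase with $q$. Since $h^*$ decreases in $a$,
\begin{equation}\label{hpt}
|h|\leq C_\theta t^{-d-q-2}\|h\|_{Y_q}\qquad\mbox{for }1/2\leq\rho\leq\theta<1.
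\end{equation}

Given $m\in\R$, let
$$P=L+\frac m{t^2},\quad b=m+\frac{\mu(2-\mu)}4,\quad\tau_\pm=\frac{1\pm\sqrt{1-4b}}2,\quad\kappa_j=2j+\frac{n+1}2-q.$$
We call $q$ \emph{admissible} if $\kappa_j\neq{\rm Re}\,\tau_\pm$ for all integers $j\geq0$. This excludes at most two values of $q$.

\begin{lem}\label{linear}
Let $q$ be admissible. There are a finite dimensional space $\mathcal E$ of radial pairs in $C_0^\infty(B_{1/4})^2$ and a bounded linear operator $\cS:Y_q\to X_q$ with the following properties. The function $z=\cS h$ belongs to $C([1,\infty),H^1)\cap C^1([1,\infty),L^2)$ and solves $Pz=h$. Its data lie in $\mathcal E$ and have size $O(\|h\|_{Y_q})$. If $\kappa_0>{\rm Re}\,\tau_+$, the data are zero, so that $\cS$ is the same operator for all such $q$.
\end{lem}

\begin{proof}
Assume first that $h\in L^2$ on bounded time intervals, and write $\|h\|$ for $\|h\|_{Y_q}$. The function $v=t^{\mu/2}z$ is to solve
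$$\Box v=G:=t^{\mu/2}h-bt^{-2}v.$$

\emph{Step 1: choice of the data.} The moments $m_j(t)=\int v|x|^{2j}dx$ satisfy
\begin{equation}\label{mom}
m_j''+bt^{-2}m_j=2j(2j+n-2)m_{j-1}+H_j,
\end{equation}
where $H_j=t^{\mu/2}\int h|x|^{2j}dx$ obeys $\int_T^{2T}|H_j|dt\leq C_jT^{\kappa_j-1}\|h\|$. The left side of \eqref{mom} is $t^{-2}(t\partial_t-\tau_+)(t\partial_t-\tau_-)m_j$. We invert each factor by integrating from $1$ if ${\rm Re}\,\tau_\pm<\kappa_j$, and from $\infty$ if ${\rm Re}\,\tau_\pm>\kappa_j$.

Let $J$ be the number of indices with $\kappa_j<{\rm Re}\,\tau_+$. For $j<J$ this procedure defines, inductively, solutions of \eqref{mom} which are linear in $h$ and satisfy
\begin{equation}\label{mombd}
|m_j|+t|m_j'|\leq C_jt^{\kappa_j}\|h\|.
\end{equation}
Choose radial $e_0,\dots,e_{J-1}\in C_0^\infty(B_{1/4})$ with $\int e_i|x|^{2j}dx=\delta_{ij}$ for $i,j<J$. Let $v$ be the energy solution with data $\sum_{j<J}(m_j(1),m_j'(1))e_j$, and put $\cS h=z$. The first $J$ moments of $v$ are the ones just chosen. For $j\geq J$, every solution of \eqref{mom} with data $O(\|h\|)$ satisfies \eqref{mombd}. So \eqref{mombd} holds for all $j$, and
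\begin{equation}\label{Wmom}
\Big|\int W(t,y)|y|^{2j}dy\Big|\leq C_j\|h\|\qquad\mbox{for all }j\geq0,\ t\geq1.
\end{equation}

In Steps 2--4 we restrict to $t\leq T_1$, and all constants are independent of $T_1$. The quantity
$$\Lambda=\|h\|+\sup_t\|W(t)\|_{L^2(B_{3/4})}+\int_{1/2}^1\sup_{t,\,|y|=\rho}|W(t,y)|\,d\rho$$
is finite, because radial $H^1$ functions are bounded away from the origin.

\emph{Step 2: the incoming derivative.} We have
$$(\partial_t-\partial_r)(\phi_t+\phi_r)=t^{\mu/2}r^{(n-1)/2}h-\Big(\frac{(n-1)(n-3)}{4r^2}+\frac b{t^2}\Big)\phi.$$
Integrate along the ray $(t',r+t-t')$, $1\leq t'\leq t$, where $(t,r)\in\Gamma_e$. The initial value is zero. The part of the ray inside $\Gamma$ lies in $\Gamma_e\cap\{t'\geq3t/4\}$, and there $|\phi|\leq Ct^{-q}|W|$. Hence
\begin{equation}\label{inc}
|\phi_t+\phi_r|\leq C\Lambda t^{-1-q}\qquad\mbox{on }\Gamma_e.
\end{equation}

\emph{Step 3: the interior.} Fix $\theta\in[\frac12,1)$ and $\theta'=\frac{1+\theta}2$. Let $\zeta(\rho)$ be smooth and nonincreasing, equal to $1$ on $[0,\theta]$ and to $0$ for $\rho\geq\theta'$. With $k=2+2q$ and a large constant $A=A(\theta)$, put
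$$v_\pm=v_t\pm v_r,\qquad\alpha_\pm=t^k\zeta(\rho)e^{\pm A\rho^\nu},\qquad\omega=\frac{n-1}r(\alpha_+-\alpha_-).$$
A direct computation gives
$$(\partial_t\mp\partial_r)(r^{n-1}v_\pm^2)=r^{n-1}\Big(2v_\pm G\mp\frac{n-1}rv_+v_-\Big),\qquad v_+v_-=\tfrac12\Box(v^2)-vG.$$
Therefore $E(t)=\int(\alpha_+v_+^2+\alpha_-v_-^2+\omega vv_t-\frac12\omega_tv^2)dx$ satisfies
$$E'=\int\Big(\sum_\pm v_\pm^2(\partial_t\mp\partial_r)\alpha_\pm-\tfrac12v^2\Box\omega+(2\alpha_+v_++2\alpha_-v_-+\omega v)G\Big)dx.$$
No boundary term arises at $r=0$, since $n+\nu>3$ if $n\geq3$ and $\omega$ is smooth if $n=2$. For $A\nu(1-\theta')\geq k+1$ we have
\begin{align*}
(\partial_t+\partial_r)\alpha_-&\leq-ct^{k-1}\rho^{\nu-1}\zeta,\\
(\partial_t-\partial_r)\alpha_+&\leq-ct^{k-1}\rho^{\nu-1}\zeta+Ct^{k-1}\mathbf 1_{\{\theta\leq\rho\leq\theta'\}},\\
-\Box\omega&\leq t^{k-3}(-c\varpi\zeta+C\mathbf 1_{\{\rho\leq\theta'\}}).
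\end{align*}
For $n\geq3$, the last line holds because $\omega\sim2(n-1)At^{k-1}\rho^{\nu-1}$ as $\rho\to0$ and $\Delta r^{\nu-1}=-(1-\nu)(n+\nu-3)r^{\nu-3}$. By the Cauchy--Schwarz inequality,
\begin{multline*}
E'+ct^{k-1}\int\zeta\big(\rho^{\nu-1}|\partial v|^2+\varpi t^{-2}v^2\big)dx\\
\leq Ct^{k-1}\int_{\rho\leq\theta'}\big(\mathbf 1_{\{\rho\geq\theta\}}v_+^2+t^{-2}v^2+t^2\rho^{1-\nu}G^2\big)dx.
\end{multline*}
Also $E\geq ct^k\int\zeta|\partial v|^2dx-Ct^{k-2}\int_{\rho\leq\theta'}v^2dx$, where Hardy's inequality is used if $n\geq3$. These computations are made for smooth solutions, and the integrated inequality passes to energy solutions by approximation.

Let $\Lambda_\theta=\Lambda+\sup_t\|W(t)\|_{L^2(B_{\theta'})}$. By \eqref{hpt} and \eqref{inc}, the right side above has integral at most $C_\theta T\Lambda_\theta^2$ over $[1,T]$. Since $|E(1)|\leq C_\theta\|h\|^2$, we obtain for all $T\leq T_1$
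\begin{multline}\label{int}
\|W(T)\|_{H^1(B_\theta)}^2+\|T^{d+q+1}z_t(T,T\,\cdot\,)\|^2_{L^2(B_\theta)}\\
+\frac1T\int_1^T\!\!\int_{B_\theta}\varpi W^2dydt\leq C_\theta\Lambda_\theta^2.
\end{multline}
For $\theta=\frac12$ we have $\Lambda_\theta\leq2\Lambda$, and so $|\phi|\leq C\Lambda t^{-q}$ on $\rho=\frac12$. Integrating \eqref{inc} along outgoing rays, from this surface or from $t=1$, gives
\begin{equation}\label{ext}
|\phi|\leq C\Lambda\la^{-q}\qquad\mbox{on }\Gamma_e.
\end{equation}
It follows that $\Lambda_\theta\leq C_\theta\Lambda$ for every $\theta$.

\emph{Step 4: $\Lambda\leq C\|h\|$.} Assume that $\Lambda>0$. By \eqref{int} and \eqref{ext}, all the functions $W(t)/\Lambda$ lie in a fixed set $\mathcal K$ of radial functions on $B_1$, defined by
$$|W|\leq C(1-|y|)^{-q}\ \mbox{ for }|y|\geq\tfrac12,\qquad\|W\|_{H^1(B_\theta)}\leq C_\theta\ \mbox{ for all }\theta<1.$$
Fix $\theta$ so that $\int_\theta^1C(1-\rho)^{-q}d\rho\leq\frac14$. Every sequence in $\mathcal K$ has a subsequence converging in $L^1(B_1)$, in $L^2(B_{3/4})$, and uniformly on $\frac12\leq|y|\leq\theta$. A radial $L^1(B_1)$ function whose moments all vanish is zero. Hence there are $j_0$ and $\eta>0$ such that any $W\in\mathcal K$ whose first $j_0$ moments are at most $\eta$ in modulus satisfies
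$$\|W\|_{L^2(B_{3/4})}\leq\tfrac14,\qquad\sup_{1/2\leq|y|\leq\theta}|W|\leq\tfrac14.$$
If $\|h\|/\Lambda$ were smaller than a fixed constant, \eqref{Wmom} would now give $\Lambda\leq\|h\|+\frac34\Lambda<\Lambda$. Thus $\Lambda\leq C\|h\|$. Letting $T_1\to\infty$ in \eqref{inc}--\eqref{ext}, we get $\|z\|_{X_q}\leq C\|h\|$.

For general $h$, the functions $h\mathbf 1_{\{\rho>1/i\}}$ converge to $h$ in $Y_{q'}$ for $q'<q$, and the construction in Step 1 is unchanged if $q'$ is close to $q$. The corresponding solutions are bounded in $X_q$ and converge in $X_{q'}$. They also converge in the energy norm on bounded time intervals: in $\rho\leq\frac12$ by \eqref{int}, and elsewhere by the energy inequality applied after a cutoff. The limit is $\cS h$.
\end{proof}

We add two facts about these spaces. First, if $(p-1)(d+q)\geq2$, then for every $\tilde q\in(0,1)$
\begin{equation}\label{nonl}
\big\|\mathbf 1_{\{\rho<1/2\}}|z|^{p-1}\tilde z\big\|_{Y_{\tilde q}}\leq C\|z\|_{X_q}^{p-1}\|\tilde z\|_{X_{\tilde q}}.
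\end{equation}
For $n=2$ this follows from $H^1\subset L^{2p}$. For $n\geq3$ it follows from the radial bound $|W|\leq C|y|^{-(n-2)/2}\|W\|_{H^1(B_{1/2})}$ and the choice of $\nu$. Second, each $z\in X_q$ has a radiation field $F_z(a)=\lim_{t\to\infty}\phi(t,t-a)$, and
\begin{equation}\label{rad}
|F_z(a)|\leq\la^{-q}\|z\|_{X_q},\qquad|z-t^{-d}F_z(a)|\leq Ct^{-d-q}\|z\|_{X_q}\ \mbox{ on }\Gamma_e.
\end{equation}
This follows by integrating the bound for $\phi_t+\phi_r$ and using $(t/r)^{(n-1)/2}=1+O(a/t)$.

\section{Proof of Main Theorems}

We first prove nonexistence, then existence above the Strauss exponent, and finally the two existence results at that exponent.

\begin{proof}[Proof of Theorem \ref{T1}\,{\rm(i)}]
Suppose that $u\not\equiv0$. Lemma \ref{upper} and \eqref{Mlow} give $dp\geq\beta+1$, which excludes $p<p_S$. Let now $p=p_S$ and $\mu\leq\mu_1$, so that $\mu\leq\beta+1$ by \eqref{thr}.

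By \eqref{Mlow} and the first bound of Lemma \ref{upper}, $\int_{T/2}^{4T}\int|u|\geq cT^{n+1-\beta}$. By the second bound and H\"older's inequality, the region $r>\theta t$ contributes at most $C(1-\theta+1/T)^{1/p'}T^{n+1-\beta}$ to this integral. Hence, for some fixed $\theta<1$ and all large $T$,
\begin{equation}\label{inner}
\int_{T/2}^{4T}\!\!\int_{r\leq\theta t}|u|^pdxdt\geq cT^{n-1-\beta}.
\end{equation}

Let $\alpha=2d-\beta$, and consider the hypergeometric function
\begin{align*}
H(\xi)&={}_2F_1\Big(\frac\alpha2,\frac{\alpha+1-\mu}2;\frac n2;\xi\Big)\\
&=(1-\xi)^{1/p}\,{}_2F_1\Big(\frac{\beta+1-\mu}2,\frac\beta2;\frac n2;\xi\Big).
\end{align*}
The second line is Euler's transformation \cite[Chapter II]{Erd}, combined with \eqref{crit}. It shows that $H>0$ on $[0,1)$. Comparing power series, we see that $\Psi_0=t^{-\alpha}H(r^2/t^2)$ solves $L\Psi_0=0$ for $r<t$.

Near $\xi=1$ we have $H=H_1+(1-\xi)^{1/p}H_2$ with $H_1,H_2$ analytic, and $H_1$ solves the same hypergeometric equation. If $\mu<\beta+1$, Gauss's formula gives
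$$H_1(1)=\frac{\Gamma(n/2)\Gamma(1/p)}{\Gamma(\beta/2)\Gamma((\beta+1-\mu)/2)}>0.$$
If $\mu=\beta+1$, then $H_1\equiv0$. In both cases we extend $H$ by $H_1$ slightly beyond $\xi=1$, and the extension is nonnegative. The second derivatives of $(t-r)_+^{1/p}$ cancel in $L\Psi_0$. So $L\Psi_0$ is a locally integrable function, and it is therefore zero across $r=t$.

Let $\Psi$ be the convolution in $x$ of $\Psi_0$ with a fixed nonnegative mollifier. For $t\geq T_1\gg1$, it is a smooth solution of $L\Psi=0$ in a neighbourhood of $\{r\leq t+R\}$. There it satisfies
$$0\leq\Psi\leq Ct^{-\alpha},\qquad|\Psi_t|\leq Ct^{-\alpha-1}\Big(\frac t{1+|t-r|}\Big)^{1/p'},$$
and $\Psi\geq ct^{-\alpha}$ for $r\leq\theta t$. Insert $\psi=(1-\chi_{T_1})\chi_T\Psi$ in \eqref{weak}. Since $\mu-\alpha+n-1-\beta=0$, H\"older's inequality and Lemma \ref{upper} give, for large $T$,
\begin{align*}
\int_{2T_1}^T\!\int|u|^p\Psi\,t^\mu dxdt&\leq C+CT^{\mu-\alpha-2}M(T)^{1/p}(T^{n+1}\log T)^{1/p'}\\
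&\leq C(\log T)^{1/p'}.
\end{align*}
By \eqref{inner}, the left side is at least $c\log T$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}\,{\rm(iii)}]
Take $m=0$. Since $p>p_S$, there is an admissible $q$ with $\frac1p<q<\min\{1,d(p-1)-1\}$. Then $(p-1)(d+q)>2$ and $dp>d+1+q$, and $\la^{-pq}$ is integrable. The pointwise bound on $\Gamma_e$ and \eqref{nonl} yield
$$\big\||z|^p-|\tilde z|^p\big\|_{Y_q}\leq C(\|z\|_{X_q}+\|\tilde z\|_{X_q})^{p-1}\|z-\tilde z\|_{X_q}.$$
Let
\begin{equation}\label{z2}
z_2=\chi(t)\big(f_1+(t-1)g_1\big).
\end{equation}
For small $\varepsilon$, the map $u\mapsto\varepsilon z_2+\cS(|u|^p-\varepsilon Lz_2)$ is a contraction of a ball of radius $C\varepsilon$ in $X_q$. Its fixed point is the required solution. It is nontrivial whenever $(f_1,g_1)\notin\mathcal E$.
\end{proof}

For the rest of the paper, $p=p_S$ and $\mu>\mu_1$. In particular $p<2$, since $n+\mu>4$. Put
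$$u_*=-c_*t^{-\beta},\qquad A_*=\frac{2c_*}p,\qquad m=pc_*^{p-1},$$
and use this $m$ in the definition of $P$. We have $Lu_*=|u_*|^p$.

Fix a standard bump function $F_1\geq0$ supported in $[1,2]$, with $F_1^p$ smooth and $\int F_1^p=A_*$. For small $\delta>0$, let
$$F_0(a)=\delta^{-1/p}F_1(a/\delta),\qquad u_0=t^{-\mu/2}r^{-(n-1)/2}F_0(t-r).$$
Then $|Pu_0|\leq C\delta^{-1/p}t^{-d-2}\mathbf 1_{\{a\leq2\delta\}}$. Let $\zeta(\rho)$ be smooth, with $\zeta=0$ for $\rho\leq\frac12$ and $\zeta=1$ for $\rho\geq\frac34$. We look for a solution of the form
\begin{equation}\label{ansatz}
u=u_*\big(1-\zeta\,\Theta(a)\big)+\lambda u_0+z,
\end{equation}
where $\lambda$ is a number, $\Theta=1$ for $a\leq0$, and
\begin{equation}\label{Theta}
F=\lambda F_0+F_z,\qquad\Theta(a)=1-\frac1{A_*}\int_0^a|F|^pda'\quad(a\geq0).
\end{equation}
Such a function $u$ is supported in $\Gamma$.

For a smooth radial function $k$,
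$$L(k\Theta)=\Theta Lk+\Theta'\Big(2k_t+2k_r+\Big(\frac\mu t+\frac{n-1}r\Big)k\Big).$$
For $k=-u_*\zeta$, the last bracket equals $-t^{-\beta-1}(A_*+O(a/t))$ on $\Gamma_e$, because $\beta-d=\frac1p$. Introduce
$$s=\lambda u_0+z-u_*\zeta\Theta,\qquad\sigma=t^{-d}F(a),\qquad Q(s)=|u_*+s|^p-|u_*|^p+\frac m{t^2}s.$$
Since $|\sigma|^p=t^{-\beta-1}|F|^p$, the equation $Lu=|u|^p$ becomes $Pz=\cG(z,\Theta,\lambda)$. Here $\cG=Q(z)$ for $\rho<\frac12$, and on $\Gamma_e$
\begin{equation}\label{G}
\cG=Q(s)-|\sigma|^p-\lambda Pu_0-t^{-\beta-2}\big(k_1\Theta+k_2\,a|F|^p\big),
\end{equation}
with fixed bounded functions $k_1,k_2$ of $\rho$. The term $|\sigma|^p$ cancels the part of $Q(s)$ that concentrates on the cone.

In the next lemma $\Theta$ is an independent variable, not tied to $z$ by \eqref{Theta}. For small $\epsilon_1>0$, let $\mathcal C$ be the convex set of triples with
$$\|z\|_{X_{1/p}}\leq\epsilon_1,\qquad0\leq\lambda\leq2,\qquad0\leq\Theta\leq1,\qquad\Theta\leq\epsilon_1\ \mbox{ for }a\geq2\delta.$$
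We write
$$\varrho=\delta^{1/p'}+\epsilon_1^{(p-1)/2},\qquad[\Theta]_q=\sup_{a\geq2\delta}\la^{q-1/p}|\Theta(a)|.$$

\begin{lem}\label{Lip}
Let $|q-\frac1p|\leq\eta:=\frac1{4p'}$. We have $\cG(0,0,0)=0$. For two triples in $\mathcal C$ with difference $(\dot z,\dot\Theta,\dot\lambda)$, the corresponding values of $\cG$ differ in $Y_q$ by at most
$$C\varrho\|\dot z\|_{X_q}+C[\dot\Theta]_q+C\delta^{1/p'}\Big(|\dot\lambda|+\sup_{a\leq2\delta}|\dot\Theta|\Big).$$
The constant $C$ is independent of $\delta$ and $\epsilon_1$.
\end{lem}

\begin{proof}
Let $N(s)=p|s|^{p-1}{\rm sgn}\,s$, which is H\"older continuous of order $p-1$. Since $Q'(s)=N(u_*+s)-N(u_*)$,
$$|Q'(s)|\leq C|s|^{p-1},\qquad|Q'(s)-N(s)|\leq C\min\{|s|^{p-1},t^{-2}\}.$$
The region $\rho<\frac12$ is covered by the first inequality and \eqref{nonl}, as $(p-1)(d+\frac1p)=2$. On $\Gamma_e$ we differentiate along the segment joining the two triples. The derivative of $Q(s)-|\sigma|^p$ is
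\begin{equation}\label{three}
(Q'(s)-N(s))\dot s+(N(s)-N(\sigma))\dot s+N(\sigma)(\dot s-\dot\sigma).
\end{equation}

\emph{The layer $a\leq2\delta$.} Let $D_0=\|\dot z\|_{X_q}+|\dot\lambda|+\sup_{a\leq2\delta}|\dot\Theta|$. By \eqref{rad},
\begin{gather*}
|\sigma|\leq C\delta^{-1/p}t^{-d},\qquad|s-\sigma|\leq Ct^{-\beta},\\
|\dot s|\leq CD_0\delta^{-1/p}t^{-d},\qquad|\dot s-\dot\sigma|\leq CD_0t^{-d-\min\{q,1/p\}}.
\end{gather*}
Using $d(p-1)=1+\frac1p$ and $p<2$, we bound \eqref{three} by $CD_0\delta^{-1/p}t^{-d-1-q}$. The other terms of \eqref{G} obey the same bound. Integration over $0<a<2\delta$ gives the contribution $CD_0\delta^{1/p'}$.

\emph{The region $a>2\delta$.} Here $u_0=0$ and $F=F_z$. Let $\xi=\la/t$ and $D_1=\|\dot z\|_{X_q}+[\dot\Theta]_q$. By \eqref{rad},
\begin{gather*}
|s|+|\sigma|\leq C\epsilon_1t^{-\beta}\xi^{-1/p},\qquad|s-\sigma|\leq C\epsilon_1t^{-\beta},\\
|\dot s|\leq CD_1t^{-d-q}\xi^{-q},\qquad|\dot s-\dot\sigma|\leq CD_1t^{-d-q}\xi^{-\eta}.
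\end{gather*}
We estimate the minimum above by the geometric mean of its two entries. The three terms in \eqref{three} are then bounded by $CD_1t^{-d-q-2}$ times, respectively,
$$\epsilon_1^{(p-1)/2}\xi^{-q-1/(2p')},\qquad\epsilon_1^{p-1}\xi^{-q},\qquad\epsilon_1^{p-1}\xi^{-1/p'-\eta}.$$
The derivative of the last term of \eqref{G} is at most
$$Ct^{-d-q-2}\xi^{-\eta}\big([\dot\Theta]_q+\epsilon_1^{p-1}\|\dot z\|_{X_q}\big).$$
Each power of $\xi$ here is bounded by $C\xi^{-1+\eta}$, whose integral over $0<a<t/2$ is $O(t)$. This proves the lemma.
\end{proof}

The data of \eqref{ansatz} involve $\Theta$, and hence the unknown $F_z$. To remove this dependence, put
$$\Theta_0(a)=1-\frac{\lambda^p}{A_*}\int_0^aF_0^p\,da',\qquad D(a)=\frac1{A_*}\int_0^a\big(|F|^p-|\lambda F_0|^p\big)da',$$
with $\Theta_0=1$ and $D=0$ for $a\leq0$, and let $z_1=-\chi(t)u_*\zeta D(a)$. The function $z_1$ is supported in $\Gamma_e\cap\{t\leq2\}$ and vanishes if $z=0$. The norm of $z_1$ in $X_q$ involves only $D$, and $|Pz_1|\leq C(|D|+|D'|)$. On $\mathcal C$, the variation of $D'$ for $a\leq1$ is at most
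$$C\big(\delta^{-1/p}\mathbf 1_{\{a\leq2\delta\}}+\epsilon_1^{p-1}\big)\big(\|\dot z\|_{X_q}+|\dot\lambda|\big).$$
So $(z_1,Pz_1)\in X_q\times Y_q$ is a Lipschitz function of $(z,\lambda)\in X_q\times\R$, with constant $C\varrho$.

With $z_2$ as in \eqref{z2}, consider the map
\begin{equation}\label{map}
\cT z=z_1+z_2+\cS\big(\cG(z,\Theta,\lambda)-Pz_1-Pz_2\big).
\end{equation}
If $z=\cT z$ and \eqref{Theta} holds, then \eqref{ansatz} is a global energy solution. Indeed, $\Theta'$ is bounded, so every term of \eqref{ansatz} is in the energy class. The data of this solution are those of
\begin{equation}\label{data}
u_*(1-\zeta\Theta_0)+\lambda u_0+z_2,
\end{equation}
plus an element of $\mathcal E$. They are radial and belong to $C_0^\infty(B_1)^2$.

\begin{proof}[Proof of Theorem \ref{T1}\,{\rm(ii)}]
Take $z_2=0$ and an admissible $q\in(\frac1p,\frac1p+\eta]$. We work in the ball $\|z\|_{X_q}\leq\epsilon_1$. By \eqref{rad}, $\|F_z\|_{L^p}\leq C\|z\|_{X_q}$. The implicit function theorem gives a Lipschitz function $\lambda=\lambda(z)$, with $\lambda(0)=1$, such that
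$$\int_0^\infty|\lambda F_0+F_z|^pda=A_*.$$
Its Lipschitz constant and the admissible size of $\epsilon_1$ are independent of $\delta$, because $F\mapsto\delta^{1/p}F(\delta\,\cdot)$ is an isometry of $L^p$.

Define $\Theta$ by \eqref{Theta}, so that $\Theta(a)=A_*^{-1}\int_a^\infty|F|^p$. For $a\geq2\delta$ we have $\Theta\leq C\epsilon_1^p\la^{1-pq}$. Thus $(z,\Theta,\lambda)\in\mathcal C$. Since $pq-1\geq q-\frac1p$, differences satisfy
$$[\dot\Theta]_q\leq C\epsilon_1^{p-1}\|\dot z\|_{X_q},\qquad|\dot\lambda|+\sup|\dot\Theta|\leq C\|\dot z\|_{X_q}.$$
By Lemmas \ref{linear} and \ref{Lip}, the map $\cT$ has Lipschitz constant $C\varrho$, and $\|\cT0\|_{X_q}\leq C\delta^{1/p'}$. Choose $\epsilon_1$ small and then $\delta$ small. Then $\cT$ is a contraction of the ball, and its fixed point gives a global energy solution.

For $t\to\infty$, the functions $t^\beta z(t,ty)$ and $t^\beta u_0(t,ty)$ have $L^1(B_1)$ norms $O(t^{1/p-q})$ and $O(t^{1/p-1})$. Moreover $\Theta(t(1-|y|))\to0$ boundedly. Hence $t^\beta u(t,ty)\to-c_*$ in $L^1(B_1)$.
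\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
From $m=(\beta+2)(\mu-1-\beta)$ and \eqref{crit} we compute
$$\Big(n-\frac2p\Big)^2-(1-4b)=4\Big(\mu-(n+1)\Big(1+\frac2p\Big)\Big).$$
This is positive by \eqref{thr}. Hence $\kappa_0>{\rm Re}\,\tau_+$ at $q=\frac1p$. Fix $\eta_0\in(0,\eta]$ so that the same is true at $q_\pm=\frac1p\pm\eta_0$. For the three values $q_-$, $\frac1p$, $q_+$, the operator $\cS$ is the solution operator with zero data.

Choose successively $\epsilon_1\ll1$, $\epsilon\ll\epsilon_1$ and $\delta^{1/p'}\ll\epsilon$. Fix $\lambda$ by $\lambda^p=1-\epsilon$, and let $(f_1,g_1)\in C_0^\infty(B_1)^2$ be any radial pair of $C^2$ norm less than $\epsilon$. In \eqref{map} we now use the truncated function
$$\Theta(a)=\max\Big\{0,\ 1-\frac1{A_*}\int_0^a|F|^pda'\Big\}.$$

\emph{Step 1: the truncated problem.} Let $\mathcal B=\{\|z\|_{X_{1/p}}\leq\epsilon_1\}$. By Fatou's lemma, $\mathcal B$ is closed in $X_{q_-}$. For $z\in\mathcal B$ we have $\Theta(2\delta)=\epsilon+O(\delta^{1/p})$, and so
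\begin{equation}\label{Th2}
\epsilon/2\leq\Theta(2\delta)\leq2\epsilon.
\end{equation}
Since $\Theta$ is nonincreasing, $(z,\Theta,\lambda)\in\mathcal C$ and $[\Theta]_{1/p}\leq2\epsilon$. Lemmas \ref{linear} and \ref{Lip} give
$$\|\cT z\|_{X_{1/p}}\leq C\epsilon+C\varrho\|z\|_{X_{1/p}}\leq\epsilon_1.$$
For two elements of $\mathcal B$,
$$|\dot\Theta(a)|\leq C\int_0^a\big(F_0^{p-1}+\epsilon_1^{p-1}\langle a'\rangle^{-1/p'}\big)\langle a'\rangle^{-q_-}da'\,\|\dot z\|_{X_{q_-}}\leq C\varrho\la^{\eta_0}\|\dot z\|_{X_{q_-}}.$$
Thus $\cT$ is a contraction of $\mathcal B$ for the norm of $X_{q_-}$. Let $z$ be its fixed point, and let $\Theta$ and $z_1$ be the associated functions.

\emph{Step 2: the truncation is never active.} Suppose that $\Theta$ has a first zero $a_1$. By \eqref{Th2}, $a_1>2\delta$. Then $M_+=[\Theta]_{q_+}$ is finite, and $M_+\geq\epsilon/2$.

Freeze $\Theta$ and $z_1$ in \eqref{map}, and call the resulting map $\cT_0$. It has the fixed point $z$, so $\|z\|_{X_{1/p}}\leq C\epsilon$ and the norms of $z_1$ and $Pz_1$ are $O(\epsilon)$. By Lemma \ref{Lip}, $\cT_0$ is a contraction of $\mathcal B$ for the norm of $X_{1/p}$, and
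$$\|\cT_0\tilde z\|_{X_{q_+}}\leq C(\epsilon+M_+)+\tfrac12\|\tilde z\|_{X_{q_+}}\qquad\mbox{for }\tilde z\in\mathcal B\cap X_{q_+}.$$
The iterates $\cT_0^i0$ converge to $z$ and are bounded by $CM_+$ in $X_{q_+}$. Hence $\|z\|_{X_{q_+}}\leq CM_+$.

Let $a_2\in[2\delta,a_1)$ be a point where $\langle a_2\rangle^{\eta_0}\Theta(a_2)=M_+$. By \eqref{rad},
$$\Theta(a_2)=\frac1{A_*}\int_{a_2}^{a_1}|F_z|^pda\leq CM_+^p\langle a_2\rangle^{-p\eta_0}=C\,\Theta(a_2)^p.$$
The constant does not depend on $\epsilon$ or $\delta$. Since $0<\Theta(a_2)\leq2\epsilon$, this is impossible for small $\epsilon$.

Therefore $\Theta>0$ everywhere, \eqref{Theta} holds, and \eqref{ansatz} is a global energy solution. As $\mathcal E=\{0\}$, its data are exactly those of \eqref{data}. They consist of a fixed pair, equal to $(-c_*,\beta c_*)$ near the origin, plus the arbitrary small radial pair $(f_1,g_1)$. These data are nonzero and form the required open set.
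\end{proof}

\end{document}
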